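\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rec}{\mathcal{R}}

\begin{document}

\title[Fourier decay on level sets of the Lagrange spectrum]
{Fourier decay on level sets of the Lagrange spectrum: normal numbers versus Markov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t<\infty$ be the Lagrange constant of a non-quadratic irrational number. We prove that the set of numbers with Lagrange constant $t$ supports a probability measure $\mu$ with $|\widehat\mu(\xi)|\ll\exp(-(\log|\xi|)^{1/25})$, and hence contains absolutely normal numbers. This includes the smallest such value $t=3$, where the set has Hausdorff dimension zero. We also find absolutely normal numbers $x$ such that $|x-p/q|>1/((3+q^{-\eta(q)})q^2)$ for all large $q$, where $\eta(q)=\exp(-21\sqrt{\log\log q})$. Finally, every quadratic irrational can be made absolutely normal by changing $n^{o(1)}$ of its first $n$ partial quotients.
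\end{abstract}

\keywords{Lagrange spectrum, normal numbers, continued fractions, Fourier decay.}
\subjclass[2020]{Primary 11J06; Secondary 11K16, 11K50, 42A38}

\maketitle

\section{Introduction}

\subsection{The Lagrange spectrum}
Write $\|\cdot\|$ for the distance to the nearest integer. The \emph{Lagrange constant} of an irrational number $x$ is
$$k(x):=\limsup_{q\to\infty}\frac1{q\|qx\|}.$$
It is the supremum of the constants $c$ for which $|x-p/q|<1/(cq^2)$ has infinitely many solutions. The number $x$ is \emph{badly approximable} if $k(x)<\infty$, which happens exactly when its partial quotients are bounded. The finite values of $k$ form the \emph{Lagrange spectrum}, and we are concerned with the level sets
$$\mathcal L(t):=\{x\in(0,1)\setminus\mathbb Q\colon k(x)=t\}.$$
The value $t=3$ plays a special role.

\begin{thm}[Markov \cite{M79}, see also \cite{CF89}]\label{Markov}
If $k(x)<3$, then $x$ is a quadratic irrational. The set $\mathcal L(3)$ is uncountable.
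\end{thm}

Thus no transcendental number is worse approximable than those in $\mathcal L(3)$. This set is very thin: it has Hausdorff dimension zero, whereas $\{x\colon k(x)\le t\}$ has positive dimension for every $t>3$ (see Moreira \cite{M18}).

\subsection{Normal numbers and Fourier decay}
A real number $x$ is \emph{absolutely normal} if $(b^nx)_{n\ge1}$ is uniformly distributed modulo one for every integer $b\ge2$. The usual way of finding such numbers in a null set is to construct a measure on it with decaying Fourier transform. We put $e(x)=\exp(2\pi ix)$ and $\widehat\mu(\xi)=\int e(-\xi x)\,d\mu(x)$. All decay estimates below refer to $|\xi|\to\infty$.

\begin{thm}[Davenport--Erd\H os--LeVeque, \cite{DEL63}]\label{DEL}
Let $\mu$ be a probability measure on $[0,1]$ and let $b\ge2$ be an integer. If
$$\sum_{N=1}^\infty\frac1{N^3}\sum_{m,n=1}^N\big|\widehat\mu\big(h(b^n-b^m)\big)\big|<\infty$$
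for every integer $h\ne0$, then $(b^nx)_{n\ge1}$ is uniformly distributed modulo one for $\mu$-almost all $x$.
\end{thm}

If $|\widehat\mu(\xi)|\ll(\log|\xi|)^{-3}$, then the inner sum is $O(N)$, because $b^n-b^m\ge2^{n-1}$ for $m<n$. In that case $\mu$-almost every number is absolutely normal.

The first measures of this kind on badly approximable numbers are due to Kaufman.

\begin{thm}[Kaufman \cite{K80}, Queff\'elec--Ramar\'e \cite{QR03}]
For every $A\ge2$, the set of numbers with all partial quotients at most $A$ supports a probability measure $\mu$ such that $|\widehat\mu(\xi)|\ll|\xi|^{-\beta}$ for some $\beta>0$.
\end{thm}

Jordan--Sahlsten \cite{JS16} extended this to Gibbs measures of dimension greater than $1/2$. Hochman--Shmerkin \cite{HS15} obtained normality in any positive dimension by ergodic methods. Power decay in any positive dimension was proved by Bourgain--Dyatlov \cite{BD17} for limit sets of convex co-compact Fuchsian groups, and by Sahlsten--Stevens \cite{SS24} for non-linear Cantor sets; see also \cite{ARW23,BS23,LS26}. For a prescribed order of approximation, Fraser--Wheeler \cite{FW23a,FW23b} found normal numbers in Bugeaud's sets $\mathrm{Exact}(\psi)$ \cite{B03} for wide classes of functions with $q^2\psi(q)\to0$. At the critical order $\psi(q)=1/(tq^2)$ the corresponding problem is as follows.

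\begin{que}\label{Q}
Which level sets $\mathcal L(t)$ support a measure whose Fourier transform tends to zero, and which contain absolutely normal numbers? In particular, what happens at $t=3$?
\end{que}

The measures in the works above all have positive dimension, so they give no mass to $\mathcal L(3)$. For the same reason no measure on $\mathcal L(3)$ has power decay. Normality in a zero-dimensional setting was recently studied by Becher--Lew Deveali \cite{BL26}, for Cantor sets of sparse binary expansions, but the Fourier transforms of their measures do not tend to zero.

\subsection{Level sets of the Lagrange spectrum}
For an irrational number $x\in(0,1)$, let $\Rec(x)$ be the set of finite words that occur infinitely often in its sequence of partial quotients $a_1(x),a_2(x),\ldots$.

\begin{thm}\label{main}
Let $\alpha\in(0,1)$ be badly approximable and not quadratic. There is a compact set $E$ of badly approximable numbers $x$ with $\Rec(x)=\Rec(\alpha)$ which supports a probability measure $\mu$ satisfying
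\begin{equation}\label{decay1}
|\widehat\mu(\xi)|\ll\exp\big(-(\log|\xi|)^{1/25}\big).
\end{equation}
\end{thm}

The exponent does not depend on $\alpha$. Since $\Rec(x)$ determines $k(x)$, we obtain the following.

\begin{cor}\label{level}
For a finite $t$ the following are equivalent:
\begin{enumerate}
\item $\mathcal L(t)$ contains a number which is not quadratic;
\item $\mathcal L(t)$ is uncountable;
\item $\mathcal L(t)$ supports a probability measure whose Fourier transform tends to zero;
\item $\mathcal L(t)$ supports a probability measure satisfying \eqref{decay1}.
\end{enumerate}
In this case $\mathcal L(t)$ contains uncountably many absolutely normal numbers. In particular, this is so for $t=3$.
\end{cor}

\begin{rem}
Corollary \ref{level} answers the first part of Question \ref{Q} completely. It answers the second part except when $\mathcal L(t)$ consists of quadratic irrationals. For those $t$ one is asking whether certain quadratic irrationals are normal, and we have nothing to say about that. The corollary also holds, with the same proof, for the badly approximable numbers with a given Dirichlet constant $\limsup_{Q\to\infty}Q\min_{1\le q<Q}\|qx\|$.
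\end{rem}

\subsection{Normal numbers close to Markov's bound}
If $k(x)=3$, then $|x-p/q|>1/((3+o(1))q^2)$. One may ask how small the term $o(1)$ can be for a normal number. We show that it can be almost as small as a negative power of $q$. Put
$$\eta(q):=\exp\big(-21\sqrt{\log\log q}\,\big).$$

\begin{thm}\label{near}
There is a compact set $E\subset\mathcal L(3)$ supporting a probability measure $\mu$ with
\begin{equation}\label{decay2}
|\widehat\mu(\xi)|\ll\exp\Big(-\exp\sqrt{\log\log|\xi|}\,\Big),
\end{equation}
and there is a constant $q_0$, such that every $x\in E$ satisfies
\begin{equation}\label{ineq}
\Big|x-\frac pq\Big|>\frac1{(3+q^{-\eta(q)})\,q^2}\qquad\text{for all }p\in\Z\text{ and }q\ge q_0.
\end{equation}
In particular, \eqref{ineq} holds for uncountably many absolutely normal numbers.
\end{thm}

Note that $q^{-\eta(q)}=\exp(-(\log q)^{1-o(1)})$, and that the bound in \eqref{decay2} decays faster than every power of $\log|\xi|$. Our method does not reach a constant exponent $\eta>0$. The same construction gives normal numbers whose continued fractions are very nearly periodic.

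\begin{thm}\label{quad}
Let $\alpha\in(0,1)$ be a quadratic irrational. There is a compact set $E$ supporting a probability measure with the decay \eqref{decay2}, such that for all large $n$ and all $x\in E$,
\begin{equation}\label{few}
\sharp\{1\le j\le n\colon a_j(x)\ne a_j(\alpha)\}\le\exp\big(21\sqrt{\log n}\,\big).
\end{equation}
Moreover $a_j(x)-a_j(\alpha)\in\{0,1\}$ for all $j$ and all $x\in E$.
\end{thm}

On such a set the decay \eqref{decay2} is best possible, apart from the constant factor in front of the square root; see Remark \ref{sharp}.

Our measures also decay fast enough for the results of Pollington--Velani \cite{PV00} and Pollington--Velani--Zafeiropoulos--Zorin \cite{PVZZ22} on Littlewood's problem to carry over.

\begin{cor}\label{Littlewood}
Let $\mu$ be any of the measures in Theorems \ref{main}, \ref{near} and \ref{quad}. Let $\beta$ be badly approximable and $\gamma\in[0,1]$. For $\mu$-almost all $x$ there are infinitely many $q$ with $q\,\|q\beta\|\,\|qx-\gamma\|\le1/\log q$.
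\end{cor}

Let us describe the method. As in \cite{K80}, we split a random continued fraction into a head and a tail at a place which depends on the frequency. As in \cite{BD17}, the Cauchy--Schwarz inequality then leads to an exponential sum whose phase is a product of independent factors. In \cite{BD17,SS24} such sums are estimated by Bourgain's sum-product theorem \cite{B10}, whose non-concentration hypothesis fails in dimension zero. We design the factors instead. Moving one word inside a long periodic stretch multiplies the derivative by $1+\delta$, and the order of magnitude of $\delta$ can be prescribed. We prepare a short list of such moves. For each frequency, repeated Weyl differencing along a suitable part of the list brings the phase down to a size where cancellation is evident.

\section{Preliminaries}

\subsection{Continued fractions}
We refer to \cite{K63} for the standard facts used here. A \emph{word} is a finite, possibly empty, string of positive integers, and $ww'$ denotes concatenation. For $w=(a_1,\ldots,a_n)$ let $p_n/q_n=[a_1,\ldots,a_n]=1/(a_1+1/(a_2+\cdots))$, and put
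$$M(w):=\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix}
=\begin{pmatrix}q_n&q_{n-1}\\p_n&p_{n-1}\end{pmatrix}.$$
We write $q(w):=q_n$ and call $\ell(w):=2\log q(w)$ the \emph{size} of $w$. It is almost additive:
\begin{equation}\label{add}
0\le\ell(ww')-\ell(w)-\ell(w')\le2\log2.
\end{equation}
For $y\in[0,1]$ set
$$D(w,y):=q_n+q_{n-1}y,\qquad[w,y]:=[a_1,\ldots,a_n+y]=\frac{p_n+p_{n-1}y}{D(w,y)}.$$
Then $q(w)\le D(w,y)\le2q(w)$ and
\begin{equation}\label{diff}
[w,y]-[w,y']=\frac{(-1)^n(y-y')}{D(w,y)D(w,y')}.
\end{equation}
Since $D(w,y)=(1,0)M(w)(1,y)^{\mathsf T}$, any three words $P,w,Q$ satisfy
\begin{equation}\label{split}
D(PwQ,y)=q(P)\,D(Q,y)\cdot(1,\sigma)M(w)(1,z)^{\mathsf T},
\end{equation}
where $\sigma\in[0,1]$ depends only on $P$, and $z=[Q,y]\in[0,1]$. We shall also use Perron's formula
\begin{equation}\label{Perron}
\Big|x-\frac{p_n}{q_n}\Big|=\frac1{\theta_nq_n^2},\qquad
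\theta_n:=a_{n+1}+[a_{n+2},a_{n+3},\ldots]+[a_n,\ldots,a_1],
\end{equation}
together with the identity $k(x)=\limsup_n\theta_n$.

\begin{lemma}\label{sep}
Let $y\ne y'$ be irrational numbers in $(0,1)$ with partial quotients at most $A$, and let $w$ be the longest common prefix of their expansions. Then $|y-y'|\ge e^{-\ell(w)}/(4(A+1)^3)$.
\end{lemma}

\begin{proof}
Write $y=[w,1/(a+z)]$ and $y'=[w,1/(a'+z')]$ with $a<a'$, say. Since $z\le1$ and $z'\ge1/(A+1)$, we have $1/(a+z)-1/(a'+z')\ge(A+1)^{-3}$. Now apply \eqref{diff}.
\end{proof}

The next lemma says that changes on the two sides of a long word hardly interact.

\begin{lemma}\label{cross}
For all words $P,P',w,Q,Q'$ and all $y\in[0,1]$,
$$\left|\log\frac{D(PwQ,y)\,D(P'wQ',y)}{D(PwQ',y)\,D(P'wQ,y)}\right|\le e^{-\ell(w)}.$$
\end{lemma}

\begin{proof}
Let $f(\sigma,z)=(1,\sigma)M(w)(1,z)^{\mathsf T}$, so that $f\ge q(w)$ on $[0,1]^2$. By \eqref{split} the quotient equals $f(\sigma,z)f(\sigma',z')/(f(\sigma,z')f(\sigma',z))$ for some $\sigma,\sigma',z,z'\in[0,1]$. Its numerator and denominator differ by $(\sigma'-\sigma)(z'-z)\det M(w)$, which has modulus at most $1$. Hence both the quotient and its inverse are at most $1+q(w)^{-2}$.
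\end{proof}

We now introduce the pieces from which our continued fractions will be built.

\begin{de}
A pair $(u,v)$ of non-empty words is \emph{admissible} if $u$ has even length and $uv\ne vu$. For $m\ge1$ and $\ep\in\{0,1\}$, its \emph{block} with exponent $m$ and bit $\ep$ is the word
$$B_m(\ep):=u^{2m}\,v\,u^{m+\ep}\,v\,u^{2m-\ep}.$$
\end{de}

One passes from $B_m(0)$ to $B_m(1)$ by replacing one occurrence of $vu$ with $uv$. So these are distinct words of the same length.

\begin{lemma}\label{block}
Let $(u,v)$ be admissible, let $\Lambda$ be the larger eigenvalue of $M(u)$, and put $\lambda:=2\log\Lambda$. There are constants $\kappa\ne0$ and $C=C(u,v)\ge\max\{1,\lambda,|\log|\kappa||\}$ such that the following hold for all $m\ge C$.

{\rm(1)} $|\ell(B_m(\ep))-5\lambda m|\le C$ for $\ep\in\{0,1\}$.

{\rm(2)} For all words $P,Q$ and all $y\in[0,1]$,
$$\frac12\le\frac1{\kappa e^{-\lambda m}}\,\log\frac{D(PB_m(1)Q,y)}{D(PB_m(0)Q,y)}\le2.$$
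\end{lemma}

\begin{proof}
Implied constants in this proof depend only on $u$ and $v$. Put $U=M(u)$ and $V=M(v)$. The matrix $U$ has positive integer entries and determinant $1$, so its trace is at least $3$. Hence $\Lambda$ and $\Lambda^{-1}$ are conjugate quadratic irrationals. Write $U=\Lambda\Pi_++\Lambda^{-1}\Pi_-$, where $\Pi_\pm$ are the spectral projections. They have rank one and are Galois conjugates of each other, and $\Pi_+$ has positive entries. Define real numbers $a>0$ and $b$ by
$$\Pi_+V\Pi_+V\Pi_+=a\Pi_+,\qquad\Pi_+V\Pi_-V\Pi_+=b\Pi_+.$$

We claim that $b\ne0$. Otherwise, since the projections have rank one, one of $\Pi_+V\Pi_-$ and $\Pi_-V\Pi_+$ vanishes. These two matrices are Galois conjugates, so both vanish, and $V$ commutes with $U$. Then $M(uv)=M(vu)$. Two words of the same length with the same matrix coincide, so $uv=vu$, a contradiction.

Inserting $U^j=\Lambda^j(\Pi_++e^{-\lambda j}\Pi_-)$ three times, we obtain
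$$M(B_m(\ep))=\Lambda^{5m}\Big(\big(a+be^{-\lambda(m+\ep)}\big)\Pi_++O(e^{-2\lambda m})\Big).$$
The upper left entry gives (1). The quantity $(1,\sigma)\Pi_+(1,z)^{\mathsf T}$ is bounded below by a positive constant for $\sigma,z\in[0,1]$. So by \eqref{split} the logarithm in (2) equals $\kappa e^{-\lambda m}+O(e^{-2\lambda m})$, where $\kappa=(e^{-\lambda}-1)b/a\ne0$. This gives (2).
\end{proof}

\subsection{Exponential sums}
The following estimate is the main analytic step. Its point is that only $O(R^3)$ random bits are used to treat all values of $\log|T|$ in an interval of length $200H$, although $H$ may be larger than any fixed power of $R$.

\begin{lemma}\label{expsum}
Let $R$ be a sufficiently large integer, let $J=\lfloor\frac18\log_2R\rfloor$, and suppose that $R^8\le H\le R^{J/2}$. There are numbers $s_1,\ldots,s_N\in[H,2H]$ with $4R^3\le N\le5R^3$, and a number $c\in(0,RH]$, with the following property. If $\delta_1,\ldots,\delta_N$ and $T$ are non-zero real numbers such that
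\begin{equation}\label{hyp}
\big|\log|\delta_h|+s_h\big|\le\tfrac1{20}\log R\quad(1\le h\le N),\qquad
\big|\log|T|-c\big|\le100H,
\end{equation}
and $\ep_1,\ldots,\ep_N$ are independent and uniform in $\{0,1\}$, then
$$\Big|\E\,e\Big(T\exp\sum_{h=1}^N\ep_h\delta_h\Big)\Big|\le\exp(-R^{2/3}).$$
\end{lemma}

\begin{proof}
Put $\rho=\frac1{20}\log R$, and $d_i=\min\{R^i,H/(4R^2)\}$ for $1\le i\le J$. Thus $d_1=R$ and $d_{i-1}\le d_i\le Rd_{i-1}$. The list $(s_h)$ consists of $J+1$ families:
\begin{itemize}
\item family $0$ contains each of the numbers $H+j$, $0\le j<4R^2$, exactly $R$ times;
\item for $1\le i\le J$, family $i$ contains each of the numbers $H+jd_i$, $0\le j<4R^2$, once.
\end{itemize}
All these numbers lie in $[H,2H]$, and $N=4R^3+4JR^2\le5R^3$. By \eqref{hyp},
\begin{equation}\label{tiny}
\sum_{h=1}^N|\delta_h|\le Ne^{\rho-H}\le e^{-H/2}.
\end{equation}
Let $Z_i=\exp\sum\ep_h\delta_h$, the sum being taken over family $i$, and set
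$$S_i(T):=\E\,e(TZ_0Z_1\cdots Z_i),\qquad\omega:=\exp(-R^{4/5}/1000).$$
We shall find intervals $I_i\subset[H,2(i+1)H]$, depending only on $R$ and $H$, such that $|I_0|=3R^2$, $|I_i|\ge|I_{i-1}|+3R^2d_i$ and
\begin{equation}\label{induct}
|S_i(T)|\le2\omega^{2^{-i}}\qquad\text{for every real $T$ with }\log|T|\in I_i.
\end{equation}

\noindent\textsc{Step 1: the case $i=0$.}
Let $I_0=[H,H+3R^2]$ and $\log|T|\in I_0$. Choose the integer $j\in[0,4R^2)$ with
$$\rho+2\le H+j-\log|T|<\rho+3,$$
and let $G$ be the set of the $R$ indices $h$ in family $0$ with $s_h=H+j$. Fix the bits of family $0$ outside $G$. By \eqref{tiny} this replaces $T$ with a number $T'$ such that $\frac12\le T'/T\le2$. Therefore
$$\tfrac1{50}R^{-1/10}\le|T'\delta_h|\le\tfrac12\qquad(h\in G),$$
and
$$T'\exp\sum_{h\in G}\ep_h\delta_h=T'+\sum_{h\in G}\ep_hT'\delta_h+O(Re^{-H/2}).$$
Since $|\cos\pi x|\le\exp(-\pi^2x^2/2)$ for $|x|\le\frac12$, the average over the bits in $G$ has modulus at most
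$$\prod_{h\in G}|\cos(\pi T'\delta_h)|+O(Re^{-H/2})\le\omega.$$

\noindent\textsc{Step 2: from $i-1$ to $i$.}
Write $d=d_i$ and $I_{i-1}=[x,y]$. Note that $y-x\ge3Rd$. Define
$$I_i:=[\,x+H+Rd,\ y+H+(4R^2-R-1)d\,].$$
This interval has the required length, and it lies in $[H,2(i+1)H]$ because $4R^2d\le H$. Let $\log|T|\in I_i$. The interval $[x+Rd,y-d]$ has length at least $d$, so there is an integer $j_0\in[0,4R^2-R]$ with
\begin{equation}\label{j0}
x+Rd\le\log|T|-H-j_0d\le y-d.
\end{equation}
Let $G$ be the set of the $R$ indices in family $i$ that correspond to $j_0\le j<j_0+R$. Write $Z_i=Z^*W$ with $W=\exp\sum_{h\in G}\ep_h\delta_h$, and let $W'$ be an independent copy of $W$. We apply the Cauchy--Schwarz inequality in the variables $Z_0,\ldots,Z_{i-1},Z^*$ and get
\begin{equation}\label{Weyl}
|S_i(T)|^2\le\E\,\big|S_{i-1}\big(TZ^*(W-W')\big)\big|.
\end{equation}

The bits defining $W$ and $W'$ all agree with probability $2^{-R}$. Suppose that they do not, and let $h$, with $s_h=H+jd$, be the index with the smallest $j$ at which they differ. Within family $i$ the numbers $|\delta_h|$ decrease by a factor of at least $e^{d-2\rho}\ge4$ at each step. Together with \eqref{tiny} this gives
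$$\tfrac12|\delta_h|\le|Z^*(W-W')|\le2|\delta_h|.$$
Since $\rho+1\le d$, it follows that
$$-H-(j_0+R)d\le\log|Z^*(W-W')|\le-H-(j_0-1)d.$$
By \eqref{j0} we have $\log|TZ^*(W-W')|\in I_{i-1}$. Hence \eqref{Weyl} and the induction hypothesis yield
$$|S_i(T)|^2\le2^{-R}+2\omega^{2^{1-i}}\le4\omega^{2^{1-i}},$$
which is \eqref{induct}.

\noindent\textsc{Step 3: conclusion.}
Since $H\le R^{J/2}$, we have $d_i=H/(4R^2)$ for all $i\ge J/2$. Hence $|I_J|\ge3JH/8\ge200H$. Let $c$ be the midpoint of $I_J$. Then $0<c\le2(J+1)H\le RH$. As $2^J\le R^{1/8}$ and $\frac45-\frac18>\frac23$, we conclude that
$$|S_J(T)|\le2\exp\big(-R^{4/5-1/8}/1000\big)\le\exp(-R^{2/3})$$
whenever $|\log|T|-c|\le100H$.
\end{proof}

\section{A sparse Kaufman-type measure}\label{measure}

\subsection{The Cantor set and its measure}
The construction depends on the following data: an integer $A$, a word $w_0$, a large integer $r_0$, and for each $r\ge r_0$ an integer $R_r$ and an admissible pair $(u_r,v_r)$ with letters at most $A$. We assume that $(R_r)$ is non-decreasing and that
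\begin{equation}\label{data}
2^{5\sqrt r}\le R_r\le2^{r/8},\qquad C(u_r,v_r)\le\tfrac1{100}\log R_r\qquad(r\ge r_0).
\end{equation}
Put $H_r=2^r$, and let $\lambda_r$ be the constant $\lambda$ of the pair $(u_r,v_r)$. We have $R_r^8\le H_r$, and for large $r$ also
$$\tfrac12\big\lfloor\tfrac18\log_2R_r\big\rfloor\log_2R_r\ge\tfrac{25}{16}r-\tfrac52\sqrt r\ge r.$$
So, if $r_0$ exceeds an absolute constant, Lemma \ref{expsum} applies to $R=R_r$ and $H=H_r$ for every $r\ge r_0$. It provides a list $s_1,\ldots,s_N$ and a number $c=c_r$.

\emph{Stage $r$} is the following string of blocks of the pair $(u_r,v_r)$. For $h=1,\ldots,N$ in turn, we write down
\begin{itemize}
\item one \emph{long block}, with exponent $\lceil s_h/\lambda_r\rceil$, followed by
\item $R_r^2$ \emph{short blocks}, each with exponent $\lceil H_r/(\lambda_rR_r)\rceil$.
\end{itemize}
By \eqref{data} all these exponents exceed $C(u_r,v_r)$. Each block has its own bit.

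Let $E$ be the set of numbers whose sequence of partial quotients consists of $w_0$ followed by the stages $r_0,r_0+1,\ldots$, with an arbitrary choice of all the bits. It is a compact set of badly approximable numbers. Let $\mu$ be the distribution of this number when the bits are independent and uniform.

The long blocks will supply the variables in Lemma \ref{expsum}. The short blocks keep the long ones apart, and they ensure that two independent tails separate quickly.

\subsection{Sizes of blocks}
A block of stage $r$ with exponent $m$ is given the \emph{weight} $5\lambda_rm$, which does not depend on its bit. Then
\begin{equation}\label{weights}
\begin{split}
&\text{a long block has weight in }[5H_r,\,11H_r],\\
&\text{a short block has weight in }[5H_r/R_r,\,6H_r/R_r].
\end{split}
\end{equation}
Stage $r$ has at most $6R_r^5$ blocks, and their total weight lies between $20R_r^4H_r$ and $35R_r^4H_r$. So the total weight $L_r$ of the stages $r_0,\ldots,r$ satisfies
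\begin{equation}\label{Lr}
20R_r^4H_r\le L_r\le70R_r^4H_r.
\end{equation}
Let $w$ be a string of consecutive blocks from the stages up to $r+2$, possibly preceded by $w_0$. By \eqref{add}, Lemma \ref{block}(1) and \eqref{data}, for all large $r$ we have
\begin{equation}\label{sizeweight}
|\ell(w)-\mathrm{weight}(w)|\le\ell(w_0)+6(r+2)R_{r+2}^5\log R_{r+2}\le H_r.
\end{equation}

\subsection{Estimation of $\widehat\mu$}

\begin{prop}\label{key}
For all sufficiently large $r$ and all $\xi\in\R$ with $\log|\xi|\ge2^{8+3r/2}$,
$$|\widehat\mu(\xi)|\le\exp\big(-\sqrt{R_r}\,\big).$$
\end{prop}

\begin{proof}
Let $|\xi|$ be large, and let $r$ now denote the largest integer with $L_r+c_r\le\log|\xi|$. By \eqref{Lr} and \eqref{data},
$$\log|\xi|<L_{r+1}+c_{r+1}\le71R_{r+1}^4H_{r+1}<2^{8+3r/2}.$$
Since $(R_r)$ is non-decreasing, it suffices to prove the stated bound for this $r$. We abbreviate $R=R_r$, $H=H_r$ and $c=c_r$.

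\noindent\textsc{Step 1: head and tail.}
Take the longest initial string of blocks whose total weight $L$ is at most $\log|\xi|-c$. Let $P$ be the random word formed by $w_0$ and these blocks, and let $Y\in(0,1)$ be the random number whose expansion consists of all later blocks. Then $P$ and $Y$ are independent, and $[P,Y]$ has distribution $\mu$.

We have $L_r\le L<L_{r+1}+c_{r+1}$. In particular $P$ contains the whole of stage $r$. A string of at most $R$ consecutive blocks from the stages $r+1$ and $r+2$ contains at most one long block. By \eqref{weights} its weight is at most $44H+24H=68H$. The weight of stage $r+2$ exceeds $c_{r+1}+68H$, so the first $R$ blocks of $Y$ do lie in the stages $r+1$ and $r+2$. The maximality of $L$ now gives
\begin{equation}\label{cut}
0\le\log|\xi|-c-L\le44H.
\end{equation}

Let $Y'$ be an independent copy of $Y$. By the Cauchy--Schwarz inequality and \eqref{diff},
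\begin{equation}\label{CS}
|\widehat\mu(\xi)|^2\le\E_P\big|\E_Y\,e(\xi[P,Y])\big|^2
\le\E_{Y,Y'}\left|\E_P\,e\Big(\frac{\xi(Y-Y')}{D(P,Y)D(P,Y')}\Big)\right|.
\end{equation}
Here we have used that the length of $P$, and hence the sign in \eqref{diff}, is not random.

The first $R$ bits of $Y$ and $Y'$ all agree with probability $2^{-R}$. Fix values of $Y$ and $Y'$ for which they do not. By \eqref{sizeweight} the longest common prefix of the two expansions has size at most $69H$. Lemma \ref{sep} gives
\begin{equation}\label{apart}
e^{-70H}\le|Y-Y'|\le1.
\end{equation}

\noindent\textsc{Step 2: the phase as a product.}
Fix also all the bits of $P$ except the bits $\ep=(\ep_1,\ldots,\ep_N)$ of the long blocks of stage $r$. Write $P=P_\ep$, and set
$$F(\ep):=\log\big(D(P_\ep,Y)D(P_\ep,Y')\big),\qquad T:=\xi(Y-Y')e^{-F(0)}.$$
The phase in \eqref{CS} equals $T\exp(F(0)-F(\ep))$. By \eqref{sizeweight} we have $|F(0)-L|\le2H$. Combining this with \eqref{cut} and \eqref{apart}, we get
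\begin{equation}\label{Trange}
-72H\le\log|T|-c\le46H.
\end{equation}

Let $\mathbf e_1,\ldots,\mathbf e_N$ be the unit vectors, and put $\delta_h=F(0)-F(\mathbf e_h)$. The exponent $m$ of the $h$-th long block satisfies $s_h\le\lambda_rm\le s_h+\lambda_r$. We apply Lemma \ref{block}(2) with $y=Y$ and with $y=Y'$. The two logarithms have the same sign, so $|\kappa|e^{-\lambda_rm}\le|\delta_h|\le4|\kappa|e^{-\lambda_rm}$. Hence, by \eqref{data},
\begin{equation}\label{deltas}
\big|\log|\delta_h|+s_h\big|\le2C(u_r,v_r)+\log4\le\tfrac1{20}\log R.
\end{equation}

Between any two long blocks of stage $r$ there are at least $R^2$ short blocks, each of size at least $4H/R$. So the word between them has size at least $4RH$. By Lemma \ref{cross}, every mixed second difference of $F$ on $\{0,1\}^N$ has modulus at most $2e^{-4RH}$. Consequently
$$\big|F(\ep_1,\ldots,\ep_{h-1},0,\ldots,0)-F(\ep_1,\ldots,\ep_h,0,\ldots,0)-\ep_h\delta_h\big|\le2(h-1)e^{-4RH}.$$
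Summing over $h$ gives
$$\Big|F(0)-F(\ep)-\sum_{h=1}^N\ep_h\delta_h\Big|\le N^2e^{-4RH}.$$
Since $c\le RH$, \eqref{Trange} shows that $|T|\le e^{2RH}$. Therefore
\begin{equation}\label{phase}
T\exp\big(F(0)-F(\ep)\big)=T\exp\sum_{h=1}^N\ep_h\delta_h+O(e^{-RH}).
\end{equation}

\noindent\textsc{Step 3: conclusion.}
By \eqref{Trange} and \eqref{deltas}, Lemma \ref{expsum} applies to the main term in \eqref{phase}. Averaging over the variables that were fixed, we deduce from \eqref{CS} that
$$|\widehat\mu(\xi)|^2\le2^{-R}+\exp(-R^{2/3})+O(e^{-RH})\le\exp(-2\sqrt R\,).\qedhere$$
\end{proof}

We shall use two choices of $(R_r)$. Both satisfy the first condition in \eqref{data} for large $r$.

\begin{cor}\label{rates}
If $R_r=\lfloor2^{r/8}\rfloor$, then $\mu$ satisfies \eqref{decay1}. If $R_r=\lceil2^{5\sqrt r}\rceil$, then $\mu$ satisfies \eqref{decay2}.
\end{cor}

\begin{proof}
Apply Proposition \ref{key} with $r=\lfloor\frac23(\log_2\log|\xi|-8)\rfloor$. In the first case $\sqrt{R_r}\gg(\log|\xi|)^{1/24}$. In the second case $r\ge\frac12\log_2\log|\xi|$ for large $|\xi|$, whence $\sqrt{R_r}\ge2^{5\sqrt r/2}\ge\exp\sqrt{\log\log|\xi|}$.
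\end{proof}

\section{Establishing Theorem \ref{main}}

\subsection{Choice of the words}
We need admissible pairs that can be concatenated freely without creating short words outside $\Rec(\alpha)$. They come from a standard argument with return words. A \emph{factor} of a word is a string of consecutive letters in it.

\begin{lemma}\label{return}
Let $\alpha$ be as in Theorem \ref{main}. There are words $w_1,w_2,\ldots$, where $w_j$ has length $j$ and is a prefix of $w_{j+1}$, and admissible pairs $(\tilde u_j,\tilde v_j)$, such that for every $j\ge1$:

{\rm(1)} both $\tilde u_jw_j$ and $\tilde v_jw_j$ begin with $w_j$;

{\rm(2)} all factors of length $j$ of $\tilde u_jw_j$ and of $\tilde v_jw_j$ belong to $\Rec(\alpha)$;

{\rm(3)} every word of length $j$ in $\Rec(\alpha)$ is a factor of $\tilde u_j$.
\end{lemma}

\begin{proof}
The partial quotients of $\alpha$ are bounded, so every word in $\Rec(\alpha)$ can be extended to the right by one letter within $\Rec(\alpha)$. This gives nested words $w_j\in\Rec(\alpha)$.

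Fix $j$. Choose a tail $\mathbf z$ of the sequence of partial quotients of $\alpha$ which begins with $w_j$ and whose factors of length $j$ all lie in $\Rec(\alpha)$. Call a non-empty prefix of $\mathbf z$ a \emph{return} if it is followed by $w_j$ in $\mathbf z$. There are arbitrarily long returns, and each of them has the properties (1) and (2).

Let $z$ be a return so long that it contains all words of length $j$ in $\Rec(\alpha)$, and put $\tilde u_j=zz$. This word has even length and satisfies (3). Since $zzw_j$ both begins and ends with $zw_j$, it satisfies (1) and (2) as well.

Two non-empty words commute only if they are powers of the same primitive word \cite{L83}. If every return commuted with $\tilde u_j$, then $\mathbf z$ would be periodic, and $\alpha$ would be quadratic. So some return $\tilde v_j$ does not commute with $\tilde u_j$.
\end{proof}

\subsection{Conclusion}
Take $R_r=\lfloor2^{r/8}\rfloor$, let $w_0$ be empty, and let $A$ bound the partial quotients of $\alpha$. For $r\ge r_0$ let $j(r)$ be the largest $j\le r$ such that
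$$C(\tilde u_i,\tilde v_i)\le\tfrac1{100}\log R_r\qquad\text{for all }1\le i\le j.$$
If $r_0$ is large, then $j(r)\ge1$. The function $j(r)$ is non-decreasing and tends to infinity. With $(u_r,v_r)=(\tilde u_{j(r)},\tilde v_{j(r)})$, the conditions \eqref{data} hold. By Corollary \ref{rates}, the measure $\mu$ of Section \ref{measure} satisfies \eqref{decay1}.

It remains to show that $\Rec(x)=\Rec(\alpha)$ for $x\in E$. The expansion of $x$ has the form $z_1z_2z_3\cdots$, where $z_i\in\{\tilde u_{j_i},\tilde v_{j_i}\}$ and $j_i$ is non-decreasing and tends to infinity. By Lemma \ref{return}(1) and downward induction on $i$, the word $z_i\cdots z_nw_{j_n}$ begins with $w_{j_i}$ for all $i\le n$. Letting $n\to\infty$, we see that $z_iz_{i+1}\cdots$ begins with $w_{j_i}$ for every $i$. It therefore begins with $z_iw_{j_i}$.

By Lemma \ref{return}(2), every factor of length at most $j_i$ that starts inside $z_i$ belongs to $\Rec(\alpha)$. Hence $\Rec(x)\subset\Rec(\alpha)$. Conversely, by Lemma \ref{return}(3), each word in $\Rec(\alpha)$ is a factor of $\tilde u_j$ for all large $j$, so it belongs to $\Rec(x)$. This proves Theorem \ref{main}.\qed

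\begin{proof}[Proof of Corollary \ref{level}]
Clearly (4)$\Rightarrow$(3) and (2)$\Rightarrow$(1). By Wiener's theorem a measure whose Fourier transform tends to zero has no atoms, so (3)$\Rightarrow$(2).

For (1)$\Rightarrow$(4), note that the number $\theta_n$ in \eqref{Perron} is determined up to $O(2^{-j})$ by the word $(a_{n-j},\ldots,a_{n+j})$. If $x$ is badly approximable, this word lies in $\Rec(x)$ for all large $n$. Also, every word of length $2j+1$ in $\Rec(x)$ appears in this way for infinitely many $n$. So $k(x)$ depends only on $\Rec(x)$, and Theorem \ref{main} gives (4). The assertion on normal numbers follows from Theorem \ref{DEL}.
\end{proof}

The same argument applies to the Dirichlet constant, which equals
$$\limsup_{n\to\infty}\big(1+[a_{n+1},a_{n+2},\ldots]\,[a_n,\ldots,a_1]\big)^{-1}.$$

\section{Proofs of Theorems \ref{near} and \ref{quad}}

In this section $R_r=\lceil2^{5\sqrt r}\rceil$, and the pair $(u_r,v_r)=(u,v)$ does not depend on $r$. Then \eqref{data} holds for large $r_0$, and $\mu$ satisfies \eqref{decay2} by Corollary \ref{rates}. Since $25\sqrt{\log2}<20.85$, we have
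\begin{equation}\label{R5}
R_r^5\le32\exp\big(20.85\sqrt{\log H_r}\,\big).
\end{equation}
Suppose that $x\in E$ and that $a_{n+1}(x)$ belongs to stage $r$, with $r$ large. Then \eqref{Lr} and \eqref{sizeweight} give $L_{r-1}-H_r\le2\log q_n\le L_r+H_r$, and so
\begin{equation}\label{qn}
H_r\le\log q_n\le36R_r^4H_r.
\end{equation}

\subsection{Proof of Theorem \ref{near}}
Take $u=(1,1)$ and $v=(2,2)$, and let $w_0$ be empty. The points of $E$ then have the classical shape of numbers with Lagrange constant $3$: pairs of twos separated by ever longer runs of ones \cite{CF89}.

Let $g=[1,1,\ldots]=(\sqrt5-1)/2$. Here $\Lambda=g^{-2}$, and $q(u^m)$ is the Fibonacci number $F_{2m+1}\ge g^{1-2m}$. By \eqref{diff},
\begin{equation}\label{golden}
\big|[u^m,y]-g\big|\le q(u^m)^{-2}\le3e^{-\lambda m}\qquad(0\le y\le1).
\end{equation}

Let $x\in E$, and let $a_{n+1}(x)$ belong to stage $r$. If $a_{n+1}=1$, then $\theta_n<3$. If $a_{n+1}=2$, then it is one of the two letters of a copy of $v$. This copy has at least $m$ copies of $u$ on either side, where $\lambda m\ge H_r/R_r$. Whichever of the two letters it is, we have
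$$\theta_n=2+z+\frac1{2+z'}$$
with $z$ and $z'$ of the form $[u^m,y]$. Since $2+g+1/(2+g)=3$, \eqref{golden} gives
$$|\theta_n-3|\le6\exp(-H_r/R_r).$$
Hence $k(x)=3$. For large $r$, \eqref{R5} and \eqref{qn} show that
$$\frac{H_r}{R_r}\ge\frac{\log q_n}{36R_r^5}\ge\exp\big(-20.9\sqrt{\log\log q_n}\,\big)\log q_n.$$
It follows that
\begin{equation}\label{theta}
\theta_n<3+q_n^{-\eta(q_n)}
\end{equation}
whenever $q_n\ge q_0$, where $q_0$ does not depend on $x\in E$.

Now let $q\ge q_0$ and $p\in\Z$. If $|x-p/q|\ge1/(2q^2)$, then \eqref{ineq} is clear. Otherwise $p/q=p_n/q_n$ for some $n$, by Legendre's theorem. If $q\ge2q_n$, then \eqref{Perron} and $\theta_n\le4$ would give $|x-p/q|\ge1/q^2$. So $q=q_n$, and \eqref{ineq} follows from \eqref{Perron} and \eqref{theta}. The last assertion of the theorem follows from Theorem \ref{DEL}.\qed

\subsection{Proof of Theorem \ref{quad}}
Write the expansion of $\alpha$ as $w_0uuu\cdots$, where $u$ has even length. Let $v$ be obtained from $u$ by adding $1$ to its first letter. Then $u$ and $v$ are distinct words of the same length, so $(u,v)$ is admissible. The expansion of any $x\in E$ differs from that of $\alpha$ in exactly two places in each block, and there it is larger by $1$.

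Suppose that $a_{n+1}(x)$ belongs to stage $r$. The left side of \eqref{few} is then at most $12rR_r^5$. By \eqref{qn} we have $2^r=H_r\le\log q_n\le n\log(A+1)$. Together with \eqref{R5}, this proves \eqref{few} for large $n$.\qed

\begin{rem}\label{sharp}
Let $E$ be any set with the two properties of the partial quotients stated in Theorem \ref{quad}. Then no probability measure $\nu$ on $E$ satisfies
$$|\widehat\nu(\xi)|\ll\exp\big(-\exp(22\sqrt{\log\log|\xi|}\,)\big).$$
Indeed, for large $n$ the set $E$ meets at most $K=(n+1)^{\exp(21\sqrt{\log n})}$ cylinders of order $n$, and each has length at most $\delta=2^{1-n}$. Using the Fej\'er kernel we get
$$\frac1K\le(\nu\times\nu)\{(x,y)\colon|x-y|\le\delta\}\ll\delta\int_{|\xi|\le1/\delta}|\widehat\nu(\xi)|^2\,d\xi.$$
Split the integral at $|\xi|=\delta^{-1/2}$. With the above decay, the right side would be $\ll\delta^{1/2}+\exp(-\exp(21.5\sqrt{\log n}\,))=o(1/K)$, which is impossible.
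\end{rem}

\subsection{Proof of Corollary \ref{Littlewood}}
We use the following consequence of the counting theorem for lacunary sequences in \cite{PVZZ22}. Suppose that $|\widehat\mu(\xi)|\ll(\log|\xi|)^{-3}$, that $(Q_n)$ is a sequence of positive integers with $\inf Q_{n+1}/Q_n>1$, and that $\psi_n\in(0,1)$ with $\sum\psi_n=\infty$. Then for $\mu$-almost all $x$ we have $\|Q_nx-\gamma\|\le\psi_n$ for infinitely many $n$.

Let $(Q_n)$ be the sequence of those denominators of the convergents of $\beta$ which are at least $3$, and let $\psi_n=1/\log Q_n$. Since $\beta$ has bounded partial quotients, $\inf Q_{n+1}/Q_n>1$ and $\log Q_n\ll n$. The corollary follows because $Q_n\|Q_n\beta\|\le1$.\qed

\begin{thebibliography}{99}

\bibitem{ARW23} A. Algom, F. Rodriguez Hertz and Z. Wang.
\textit{Polynomial Fourier decay and a cocycle version of Dolgopyat's method for self conformal measures.}
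(2023), arXiv:2306.01275.

\bibitem{BS23} S. Baker and T. Sahlsten.
\textit{Spectral gaps and Fourier dimension for self-conformal measures with overlaps.}
(2023), arXiv:2306.01389.

\bibitem{BL26} V. Becher and S. Lew Deveali.
\textit{Normal numbers in sparse Cantor sets.}
(2026), arXiv:2607.06773.

\bibitem{B10} J. Bourgain.
\textit{The discretized sum-product and projection theorems.}
J. Anal. Math. 112 (2010), 193--236.

\bibitem{BD17} J. Bourgain and S. Dyatlov.
\textit{Fourier dimension and spectral gaps for hyperbolic surfaces.}
Geom. Funct. Anal. 27 (2017), no. 4, 744--771.

\bibitem{B03} Y. Bugeaud.
\textit{Sets of exact approximation order by rational numbers.}
Math. Ann. 327 (2003), no. 1, 171--190.

\bibitem{CF89} T.W. Cusick and M.E. Flahive.
\textit{The Markoff and Lagrange spectra.}
Mathematical Surveys and Monographs, 30. American Mathematical Society, Providence, RI, 1989.

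\bibitem{DEL63} H. Davenport, P. Erd\H os and W.J. LeVeque.
\textit{On Weyl's criterion for uniform distribution.}
Michigan Math. J. 10 (1963), 311--314.

\bibitem{FW23a} R. Fraser and R. Wheeler.
\textit{Fourier dimension estimates for sets of exact approximation order: the well-approximable case.}
Int. Math. Res. Not. IMRN (2023), no. 24, 20943--20969.

\bibitem{FW23b} R. Fraser and R. Wheeler.
\textit{Fourier dimension estimates for sets of exact approximation order: the badly-approximable case.}
(2023), arXiv:2309.05851.

\bibitem{HS15} M. Hochman and P. Shmerkin.
\textit{Equidistribution from fractal measures.}
Invent. Math. 202 (2015), no. 1, 427--479.

\bibitem{JS16} T. Jordan and T. Sahlsten.
\textit{Fourier transforms of Gibbs measures for the Gauss map.}
Math. Ann. 364 (2016), no. 3-4, 983--1023.

\bibitem{K80} R. Kaufman.
\textit{Continued fractions and Fourier transforms.}
Mathematika 27 (1980), no. 2, 262--267.

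\bibitem{K63} A. Khintchine.
\textit{Continued fractions.}
P. Noordhoff, Groningen, 1963.

\bibitem{LS26} F. Lequen and T. Sahlsten.
\textit{Quantitative Fourier decay for Patterson--Sullivan measures of dimension larger than $1/2$.}
(2026), arXiv:2607.18010.

\bibitem{L83} M. Lothaire.
\textit{Combinatorics on words.}
Encyclopedia of Mathematics and its Applications, 17. Addison-Wesley, Reading, MA, 1983.

\bibitem{M79} A. Markoff.
\textit{Sur les formes quadratiques binaires ind\'efinies.}
Math. Ann. 15 (1879), 381--406.

\bibitem{M18} C.G. Moreira.
\textit{Geometric properties of the Markov and Lagrange spectra.}
Ann. of Math. (2) 188 (2018), no. 1, 145--170.

\bibitem{PV00} A.D. Pollington and S. Velani.
\textit{On a problem in simultaneous Diophantine approximation: Littlewood's conjecture.}
Acta Math. 185 (2000), no. 2, 287--306.

\bibitem{PVZZ22} A.D. Pollington, S. Velani, A. Zafeiropoulos and E. Zorin.
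\textit{Inhomogeneous Diophantine approximation on $M_0$-sets with restricted denominators.}
Int. Math. Res. Not. IMRN (2022), no. 11, 8571--8643.

\bibitem{QR03} M. Queff\'elec and O. Ramar\'e.
\textit{Analyse de Fourier des fractions continues \`a quotients restreints.}
Enseign. Math. (2) 49 (2003), no. 3-4, 335--356.

\bibitem{SS24} T. Sahlsten and C. Stevens.
\textit{Fourier transform and expanding maps on Cantor sets.}
Amer. J. Math. 146 (2024), no. 4, 945--982.

\end{thebibliography}
\end{document}
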